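# Lipschitz stability from local Cauchy data for piecewise polynomial potentials on cells of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of $q$ in $\Delta u+qu=0$ from Cauchy data on an open portion of the boundary, in dimension $n\ge2$. The difference of two bounded potentials is assumed to be polynomial on each of $N$ cells. The cells satisfy a shape condition, but their sizes and mutual distances are arbitrary. We prove that the Lipschitz constant on a cell of diameter $r$ is at most $Cr^{-A}$, whatever the sizes of the other cells. For polyhedral cells in a $C^1$ domain or a box, $A$ grows linearly with the number of simplices, and this growth is optimal. Hölder stability follows with no lower bound on the cell sizes. A counterexample shows that the shape condition cannot be removed.

## 1. Introduction

The aim of this paper is to remove the minimal length scale from the a-priori data in the Lipschitz stability theory for
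$$\Delta u+qu=0\quad\text{in }\Omega\subset\mathbb R^n,$$
when Cauchy data are known on an open set $\Sigma\subset\partial\Omega$.

For general potentials, stability is at best logarithmic [13]. Following the work of Alessandrini and Vessella on conductivities [5], Beretta, de Hoop and Qiu [7] proved Lipschitz stability for piecewise constant potentials. Alessandrini, de Hoop, Gaburro and Sincich [4] obtained
$$\|q_1-q_2\|_{L^\infty(\Omega)}\le C\,d(\mathcal C_1,\mathcal C_2)$$
for real piecewise linear potentials and $n\geq3$, where $d$ is the distance between the spaces of local Cauchy data. Their cells are $N$ polyhedra joined by flat interfaces of size $r_0$, and $C$ depends on a bound for $|\Omega|/r_0^n$.

Rüland and Sincich [15] gave another proof, with an iterated exponential bound for $C$, and Foschiatti [11] treated two coefficients. With full data, Lipschitz stability is known on any fixed finite dimensional space [2], for unknown nondegenerate tetrahedral partitions [6], and for unknown balls with radii bounded below [1]. Cârstea [8] derived Hölder estimates for finite dimensional analytic families. Building on [14], Cârstea, Feizmohammadi, Krupchyk and Uhlmann [9] proved uniqueness from local data for bounded potentials on smooth domains.

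These stability results do not cover cells that shrink to points, and to our knowledge no bound polynomial in the inverse cell size was available. We prove that
$$\|q_1-q_2\|_{L^\infty(D_j)}\le C\,(\operatorname{diam}D_j)^{-A}\,d(\mathcal C_1,\mathcal C_2)$$
on each cell $D_j$, with $A$ and $C$ independent of the sizes and positions of the cells. We allow polynomials of any fixed degree, complex values, $n=2$, and a common unknown bounded background. Flat interfaces and chains of cells are not needed. The estimate is a nonlinear counterpart of Donoho's super-resolution bounds [10].

Three features of the problem shape the proof.

I) *Many scales.* The cells form a tree of clusters. We carry each cluster to the next scale by a blow-up argument with a nonresonant exponent, in the spirit of Simon [16].

II) *Absence of cancellation.* Because of multiple scattering, a distant cluster acts as a general bilinear form on germs of solutions, and need not act through their product. Singular solutions of high order, as in [3], show that such forms and the larger cells cannot cancel.

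III) *The exponent.* Laplace transforms of simplices are exponential polynomials divided by a power, as in the moment problem for polytopes [12]. This makes the losses add along the tree.

The constant $C$ comes from compactness and is not explicit. The exponent is explicit under the hypotheses of Theorem 2.2.

Section 2 states the results. Section 3 proves the estimates from two propositions, which are established in Section 4. Section 5 treats optimality.

## 2. Main result

### 2.1. Definitions and preliminaries

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain, and let $\Sigma\subset\partial\Omega$ be open and nonempty. Let $H^{1/2}_{00}(\Sigma)$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions supported in $\Sigma$.

Given $q_i\in L^\infty(\Omega)$, a solution $u\in H^1(\Omega)$ of $\Delta u+q_iu=0$ is *admissible* if its trace lies in $H^{1/2}_{00}(\Sigma)$. The pairs $(u|_{\partial\Omega},\partial_\nu u|_\Sigma)$ of admissible solutions form a subspace $\mathcal C_i$ of $H^{1/2}_{00}(\Sigma)\oplus H^{1/2}_{00}(\Sigma)^*$. As in [4], we use the aperture
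$$d(\mathcal C_1,\mathcal C_2)=\max_{i=1,2}\ \sup_{F\in\mathcal C_i,\ \|F\|=1}\operatorname{dist}(F,\mathcal C_{3-i}).$$

If $u_i$ is admissible for $q_i$ and $v$ is admissible for $q_2$, Green's formula gives
$$\int_\Omega(q_1-q_2)u_1u_2=\langle\partial_\nu u_2,u_1-v\rangle-\langle\partial_\nu(u_1-v),u_2\rangle,$$
with bilinear pairings. Minimizing over $v$ yields the inequality of [4],
$$\Big|\int_\Omega(q_1-q_2)u_1u_2\Big|\le C\,d(\mathcal C_1,\mathcal C_2)\,\|u_1\|_{H^1(\Omega)}\|u_2\|_{H^1(\Omega)},\tag{2.1}$$
where $C$ depends on $\Omega$ and a bound for the $q_i$.

### 2.2. Conditional Lipschitz stability

**Assumptions about the domain.** A *polyhedral cone* is an open set which is a union of faces, of any dimensions, of a finite arrangement of hyperplanes through $0$. The whole space is allowed.

We assume that near every $y\in\overline\Omega$ there is a $C^1$ diffeomorphism $\Phi$, with $\Phi(y)=0$ and $D\Phi(y)=I$, which locally maps $\Omega$ onto a polyhedral cone. This holds for all Lipschitz polyhedra and all $C^1$ domains.

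We call $\Omega$ *right-angled* if each of these cones is an *orthant*, that is, a rotation of $\{x_1>0,\dots,x_i>0\}$ with $0\le i\le n$. Boxes and $C^1$ domains are right-angled.

**Assumptions about the cells.** A measurable set $D$ of positive diameter is *$\kappa$-fat* if $D\cap B_\rho(x)$ contains a ball of radius $\kappa\rho$ whenever $x\in D$ and $0<\rho\le\operatorname{diam}D$. We consider pairwise disjoint $\kappa$-fat cells $D_1,\dots,D_N\subset\Omega$, which need not cover $\Omega$, and put $r_j=\operatorname{diam}D_j$.

**A-priori information on the potentials.** The complex potentials $q_1,q_2$ satisfy
$$\|q_i\|_{L^\infty(\Omega)}\le E,\qquad q_1-q_2=\sum_{j=1}^Np_j\chi_{D_j},$$
where the $p_j$ are polynomials of degree at most $\ell$. The *a-priori data* are $\Omega,\Sigma,N,\kappa,\ell,E$.

**Theorem 2.1.** *There are $A\ge n$ and $C>0$, depending only on the a-priori data, such that*
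$$\|q_1-q_2\|_{L^\infty(D_j)}\le C\,r_j^{-A}\,d(\mathcal C_1,\mathcal C_2),\qquad j=1,\dots,N.\tag{2.2}$$

The cells of [4] are fat, with diameters bounded below. Thus, for given $\Omega$ and $\Sigma$, this contains the main theorem of [4].

**Theorem 2.2.** *Suppose also that $\Omega$ is right-angled and that, up to null sets, the cells are unions of nonoverlapping simplices, at most $V$ in total. Then (2.2) holds with*
$$A=4^n(n+1)(\ell+1)V$$
*and with $C$ depending only on $V$ and the a-priori data.*

**Remark 2.3.** The proofs use the maps $\Phi$ only at limit points of shrinking cells. Suppose that $r_j+\operatorname{dist}(D_j,\Xi)\ge d_0>0$ for all $j$, where $\Xi\subset\partial\Omega$ is closed. Then no condition beyond Lipschitz regularity is needed at points of $\Xi$, and the constants depend also on $\Xi,d_0$. In particular, Theorem 2.2 holds in any Lipschitz polyhedron when the small cells stay away from its edges.

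**Corollary 2.4.** *Under the hypotheses of either theorem,*
$$\|q_1-q_2\|_{L^1(\Omega)}\le C\,d(\mathcal C_1,\mathcal C_2)^{n/A}.$$
*In particular, let $\Omega=(0,1)^n$, $q_0\in L^\infty(\Omega)$, and*
$$q_i=q_0+\sum_{j=1}^Np_{ij}\chi_{Q_{ij}},\qquad \|q_i\|_{L^\infty}\le E,\quad\deg p_{ij}\le\ell,$$
*where the $Q_{ij}\subset\Omega$ are arbitrary, unknown dyadic cubes. Then*
$$\|q_1-q_2\|_{L^1(\Omega)}\le C\,d(\mathcal C_1,\mathcal C_2)^{c/N},$$
*with $c=c(n,\ell)>0$ and $C=C(n,\Sigma,N,\ell,E)$.*

**Theorem 2.5.** *(a) For piecewise constant potentials on $N$ cubes, (2.2) fails if $A<n+N-1$. Hence the linear growth in Theorem 2.2 is optimal.*

*(b) Let $\Omega=(0,\pi)^{n-1}\times(0,1)$, and let $\Sigma$ be its top face. For all $A,C>0$ there are $r\in(0,1/3)$ and real potentials with $|q_i|\le2$ such that*
$$\|q_1-q_2\|_{L^\infty(\Omega)}>C\,r^{-A}\,d(\mathcal C_1,\mathcal C_2),$$
*although $q_1-q_2$ is constant on each of the three layers $\{(j-1)r<x_n<jr\}$, $j=1,2,3$, and vanishes elsewhere.*

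Thus fatness cannot be dropped, even if diameter is replaced by thickness. Part (b) uses an oscillating common background. We leave open the case of thin cells when each potential is itself piecewise polynomial on a bounded number of simplices.

## 3. Proof of the main result

We argue with sequences of data and usually omit their index. Limits are taken along a fixed nonprincipal ultrafilter, and statements about sequences are understood to hold on a set in that ultrafilter. Thus bounded sequences have weak limits, and a sequence taking finitely many values may be regarded as constant. We write $\alpha\lesssim\beta$ if $\alpha/\beta$ is bounded, $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$, and $\alpha\ll\beta$ if $\alpha/\beta\to0$.

### 3.1. Auxiliary results

**Local solutions.** Let $G$ be open and let $L_i=\operatorname{div}(\sigma\nabla)+b_i$, $i=1,2$, with bounded coefficients and $\sigma$ real, symmetric and uniformly elliptic. For a ball $B$, let $S_i(B)$ consist of the $u\in L^2(B)$, zero outside $G$, such that $L_iu=0$ in $B\cap G$ and $\chi u\in H^1_0(G)$ for all $\chi\in C_c^\infty(B)$.

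For a bounded density $f$ supported in $B$, set
$$\|f\|_B=\sup\Big\{\Big|\int fuv\Big|:\ u\in S_1(B),\ v\in S_2(B),\ \|u\|_{L^2(B)},\|v\|_{L^2(B)}\le|B|^{1/2}\Big\}.$$
Under changes of variables we always transport $f\,dx$ as a measure. Then $\|f\|_B$ is invariant under dilations, and
$$\|f\|_{B'}\le\frac{|B'|}{|B|}\|f\|_B\qquad\text{if }B\subset B'.\tag{3.1}$$

Now let $G$ be fixed, let $\sigma\to I$ locally uniformly, and let $b_i$ be a bounded sequence with weak-* limit $b_i^\infty$. Write $S_i^\infty(B)$ for the spaces associated with $\Delta+b_i^\infty$. We use two facts.

**(F1)** A bounded sequence in $S_i(B)$ converges in $L^2_{\rm loc}(B)$ to an element of $S_i^\infty(B)$.

**(F2)** Let $u\in S_i^\infty(B')$ and $B\Subset B'$. If $B$ is small, or if $b_i\to0$ uniformly, then $u$ is the $L^2(B)$ limit of a sequence in $S_i(B)$.

The first follows from the Caccioppoli inequality and Rellich's theorem. For the second, $L_iu\to0$ in $H^{-1}(B\cap G)$, and $-L_i$ is uniformly coercive on $H^1_0(B\cap G)$. Subtract from $u$ the solution $w\in H^1_0(B\cap G)$ of $L_iw=L_iu$.

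**Forms carried by a point.** A bilinear form on germs of limit solutions at $z$ is *carried by $z$* if it is bounded on $S_1^\infty(B_\rho(z))\times S_2^\infty(B_\rho(z))$ for every $\rho>0$.

A sequence $f$ *concentrates at $z$* if its supports shrink to $z$ and $\|f\|_{B_\rho(z)}\lesssim1$ for every fixed small $\rho$. It then defines a form carried by $z$, namely
$$T_z(u,v)=\lim\int f_ku_kv_k,$$
where $u_k,v_k$ are given by (F2). The bounds on $\|f\|_{B_\rho(z)}$ make this independent of the approximations. Applying (F1) to almost maximizing pairs shows that
$$\|f\|_{B_\rho(z)}\gtrsim1\ \text{ for some }\rho\quad\Longrightarrow\quad T_z\ne0.\tag{3.2}$$

**Profiles.** A *profile* is a finite sum $g=\sum P_j\theta_j$ with the following properties. The $P_j$ are polynomials of degree at most $\ell$, and $\theta_j\ge0$, $\sum\theta_j\le1$. Each $\theta_j$ vanishes outside a nonempty compact set $K_j$. For $x\in K_j$ and small $\rho$, we have $\theta_j=1$ on a ball of radius $\kappa\rho$ in $B_\rho(x)$. A profile vanishes only if every $P_j$ does.

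Consider a uniformly bounded sequence of piecewise polynomials on disjoint $\kappa$-fat cells, with diameters $\asymp1$, in a fixed ball. Its weak-* limit is a profile: take limits of the polynomials, weak-* limits of the characteristic functions, and Hausdorff limits of the closures of the cells. The profile is nonzero unless the supremum norms tend to zero.

**Proposition 3.1 (absence of cancellation).** *Let $G$ be bounded, open and connected, and suppose that $\Delta+b_i^\infty:H^1_0(G)\to H^{-1}(G)$ has an inverse $R_i$, $i=1,2$. Let*
$$T(u,v)=\int guv+\sum_{z\in Z}T_z(u,v),\tag{3.3}$$
*where $g$ is a profile vanishing outside $G$, the set $Z\subset\overline G$ is finite, and $T_z$ is carried by $z$. Let $\omega\Subset G\setminus(Z\cup\operatorname{supp}g)$ be a ball. If $T(R_1\varphi,R_2\psi)=0$ for all $\varphi,\psi\in L^2(\omega)$, then $g=0$ and every $T_z=0$.*

**The order of a form in a cone.** Suppose that $G$ is a cone with vertex $0$ and that $b_i^\infty=0$. Separation of variables gives an orthogonal basis of every $S_i^\infty(B_\rho(0))$,
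$$h_\alpha(x)=|x|^{\lambda_\alpha}\phi_\alpha(x/|x|),\qquad0\le\lambda_\alpha\to\infty,$$
where the $\phi_\alpha$ are the Dirichlet eigenfunctions of $G\cap S^{n-1}$. The *order* of a form $T$ is the least $\lambda_\alpha+\lambda_\beta$ for which $T(h_\alpha,h_\beta)\ne0$. In an orthant, the $h_\alpha$ are harmonic polynomials odd across the faces, so orders are integers.

**Proposition 3.2 (addition of orders).** *Let $G$ be an orthant, let $W$ be the group generated by the reflections in its faces, and let $W_z$ be the stabilizer of $z$. Let $T$ have the form (3.3), with $b_i^\infty=0$, and finite order $o$. Suppose that $g$ is a sum of $V'$ polynomials of degree at most $\ell$, each restricted to a simplex in $\overline G$. Suppose that $T_z$ vanishes on pairs of homogeneous solutions centered at $z$ whose total degree exceeds the integer $o_z\ge0$. Then*
$$\frac{o+n+\ell+1}{|W|^2}\le\sum_{z\in Z}\frac{o_z+n+\ell+1}{|W_z|^2}+(n+1)(\ell+1)V'.$$

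### 3.2. Cells shrinking to a point

Take any sequence of cells and potentials with fixed a-priori data. Discard the cells with $p_j=0$, and put $e_j=\|p_j\|_{L^\infty(D_j)}$.

Fix a point $y$ to which some cells shrink, and consider all cells shrinking to $y$. Apply the corresponding map $\Phi$. The domain becomes locally a polyhedral cone $\Gamma$. The equations take the form $L_iu=0$, with $b_i$ uniformly bounded, $\sigma$ continuous and $\sigma(0)=I$. All tangent cones of $\Gamma$ are connected, because a Lipschitz domain is locally connected at its boundary. If $\Gamma$ is an orthant, we use the arrangement formed by its faces.

**The tree.** For each cell choose $x_j,x_j'\in\Phi(D_j)$ with $|x_j-x_j'|\asymp r_j$. Let $X_y$ be the finite set consisting of these points and the orthogonal projections of each $x_j$ on all hyperplanes of the arrangement. This is the root of the tree.

Recursively, split each node $X$ into classes for the relation $|x-x'|\ll\operatorname{diam}X$. There are at least two classes. The *children* of $X$ are the classes containing both $x_j$ and $x_j'$ for some $j$. A cell *belongs to* $X$ if $x_j,x_j'$ lie in different classes of $X$. Each cell belongs to exactly one node $X$, and $r_j\asymp\operatorname{diam}X$. Let $f_X$ be the transported density of $\sum p_j\chi_{D_j}$, summed over the cells belonging to $X$ or its descendants.

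Fix a pair $x_j,x_j'\in X$, and let $X^+$ be the parent of $X$. If the projection of $x_j$ on a hyperplane lies in $X$, that hyperplane is at distance $\lesssim\operatorname{diam}X$ from $x_j$. Every other hyperplane is at distance $\gtrsim\operatorname{diam}X^+$. Let $c_X$ be the projection of $x_j$ on the intersection of the hyperplanes of the first kind, with $c_X=x_j$ if there are none. Then $|c_X-x_j|\lesssim\operatorname{diam}X$.

We can therefore choose
$$s_X\asymp\operatorname{diam}X,\qquad t_X\asymp\operatorname{diam}X^+,$$
such that $X\cup\operatorname{supp}f_X\subset B_{s_X}(c_X)$ and $\Gamma-c_X$ agrees with a fixed cone $\Gamma_X$ in $B_{t_X}(0)$. At the root, every hyperplane is of the first kind, and we take $t_X$ to be a small positive constant. In all cases $s_X\ll t_X$. We abbreviate $\|f_X\|_{B_\rho(c_X)}$ to $\|f_X\|_\rho$.

**The induction.** Starting at the leaves, we shall choose exponents $a_X>0$ and define
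$$\Theta_X=\sup_{2s_X\le\rho\le t_X}(\rho/t_X)^{a_X}\|f_X\|_\rho.\tag{3.4}$$
Let $M_X$ be the maximum of the numbers $r_j^ne_j$, for cells belonging to $X$, and $\Theta_Y$, for children $Y$ of $X$. We prove:

1. $\|f_X\|_{2s_X}\asymp M_X>0$.
2. The supremum in (3.4) is attained, up to a factor $2$, at a radius $\rho_*\asymp t_X$.

*Proof of 1.* Rescale by $x\mapsto(x-c_X)/s_X$ and divide the densities by $M_X$, which is positive by induction. On bounded sets the domain is $\Gamma_X$, while $\sigma\to I$ and $b_i\to0$ uniformly.

The contribution of the cells belonging to $X$ converges to a profile $g$. The map $\Phi$ does not affect this limit, since its rescalings converge to the identity in $C^1_{\rm loc}$.

The children $Y$ shrink to distinct points $z_Y\in\overline{B_1}$. By (3.1) and (3.4), their densities concentrate at these points, and for small $\rho$
$$\lim\|f_Y/M_X\|_{B_\rho(z_Y)}\le C\rho^{-a_Y}.\tag{3.5}$$
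Hence $f_X/M_X$ has a limit form $T_X$ of type (3.3), and $\|f_X\|_{2s_X}\lesssim M_X$.

If a cell attains the maximum $M_X$, then $g\ne0$. If a child $Y$ attains it, assertion 2 for $Y$, (3.1) and (3.2) give $T_{z_Y}\ne0$. Apply Proposition 3.1 with $G=\Gamma_X\cap B_3$ and $\omega\Subset G\setminus\overline{B_2}$. It shows that $T_X$ is nonzero on $S_1^\infty(B_2)\times S_2^\infty(B_2)$. Thus $T_X$ has a finite order $o_X$. Applying (F2) to a pair with $T_X(h_\alpha,h_\beta)\ne0$ gives $\|f_X\|_{2s_X}\gtrsim M_X$.

*Proof of 2.* Choose $a_X\in(o_X,o_X+1)$ different from all sums $\lambda_\alpha+\lambda_\beta$ for $\Gamma_X$. Let $\rho_*$ attain (3.4) up to a factor $2$. Then
$$\|f_X\|_{R\rho_*}\le2R^{-a_X}\|f_X\|_{\rho_*}\qquad\text{if }2s_X\le R\rho_*\le t_X.\tag{3.6}$$

Suppose first that $\rho_*\asymp s_X$. By (3.1), (3.6) and assertion 1, we have $\|f_X\|_{Rs_X}\le CR^{-a_X}M_X$ for every fixed $R\ge2$, with $C$ independent of $R$. By (F2),
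$$|T_X(h_\alpha,h_\beta)|\le C_{\alpha\beta}R^{\lambda_\alpha+\lambda_\beta-a_X}.$$
Letting $R\to\infty$ contradicts $o_X<a_X$.

Suppose next that $s_X\ll\rho_*\ll t_X$. Rescale about $c_X$ by $\rho_*$ and divide by $\|f_X\|_{\rho_*}$. By (3.6), the resulting densities concentrate at $0$. Their limit form $T$ is nonzero by (3.2). On the other hand,
$$|T(h_\alpha,h_\beta)|\le C_{\alpha\beta}R^{\lambda_\alpha+\lambda_\beta-a_X}\qquad\text{for every }R>0.$$
None of the exponents is zero, so all these coefficients vanish. Thus $T=0$, a contradiction. This proves assertion 2.

**Consequences.** Assertion 1 gives $\Theta_X\gtrsim(s_X/t_X)^{a_X}M_X$. Moreover, $M_{X^+}\ge\Theta_X$ and $t_X\asymp s_{X^+}$. Multiplying along the branch from a cell to the root, we obtain
$$r_j^{\,n+a}e_j\lesssim\Theta_{X_y},\qquad a=\max_Xa_X<\infty.\tag{3.7}$$

Under the hypotheses of Theorem 2.2, each $\Gamma_X$ is an orthant, and the stabilizer of $z_Y$ is the reflection group of $\Gamma_Y$. The profile at $X$ is polynomial on the limits of the simplices of the cells belonging to $X$. Letting $\rho\to0$ in (3.5) shows that $T_{z_Y}$ vanishes on homogeneous pairs of total degree greater than $o_Y$.

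Proposition 3.2 therefore applies at every node. Sum its inequalities over the subtree below $X$. Each simplex is counted at most once and $|W|\le2^n$, so $o_X+n+\ell+1\le4^n(n+1)(\ell+1)V$. Hence
$$n+a\le4^n(n+1)(\ell+1)V.\tag{3.8}$$

### 3.3. Conclusion

*Proof of Theorems 2.1 and 2.2.* Keep the same sequence, in the original coordinates. Let $Z$ be the finite set of points to which cells shrink. Let $M$ be the maximum of the $\Theta_{X_y}$, $y\in Z$, and of the $e_j$ with $r_j\asymp1$. We claim that
$$M\lesssim d(\mathcal C_1,\mathcal C_2).\tag{3.9}$$

Choose a ball $B_*$ centered on $\Sigma$ with $\overline{B_*}\cap\partial\Omega\subset\Sigma$ and $\overline{B_*}\cap Z=\emptyset$. Put $G=\Omega\cup B_*$ and fix a ball $\omega\Subset B_*\setminus\overline\Omega$. Extend the $q_i$ and their weak-* limits $q_i^\infty$ by zero.

There are $\beta_i\in L^\infty(\omega)$ for which $\Delta+q_i^\infty+\beta_i:H^1_0(G)\to H^{-1}(G)$ is invertible. Indeed, choose $\beta_i$ to minimize the dimension of the kernel. If the kernel contains $u\ne0$, unique continuation gives $\beta'\in L^\infty(\omega)$ with $\int\beta'u^2\ne0$. As $\varepsilon\to0$, orthonormal bases of the kernels for $\beta_i+\varepsilon\beta'$ converge along a subsequence to an orthonormal family in the original kernel. By minimality, this family spans it. Hence there are elements $u_\varepsilon\to u$ of the perturbed kernels. Green's formula gives $\varepsilon\int\beta'u_\varepsilon u=0$, a contradiction. The Fredholm alternative now gives inverses $R_i$.

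By Rellich's theorem, the operators $\Delta+q_i+\beta_i:H^1_0(G)\to H^{-1}(G)$ converge in norm. Thus their solutions with fixed sources $\varphi,\psi\in L^2(\omega)$ converge in $H^1_0(G)$ to $R_1\varphi,R_2\psi$. These solutions restrict to admissible solutions in $\Omega$.

As in the proof of assertion 1, $(q_1-q_2)/M$ has a limit form $T$ of type (3.3) with at least one nonzero term. If (3.9) failed, (2.1) would give $T(R_1\varphi,R_2\psi)=0$ for all $\varphi,\psi\in L^2(\omega)$. This contradicts Proposition 3.1 and proves (3.9).

By (3.7) and (3.9), every sequence has a finite exponent $A'$ such that
$$r_j^{A'}e_j\lesssim d(\mathcal C_1,\mathcal C_2)\qquad\text{for all }j.$$
If Theorem 2.1 were false, we could choose the $k$th datum with
$$\max_j\,(r_j/\operatorname{diam}\Omega)^ke_j>k\,d(\mathcal C_1,\mathcal C_2),$$
which is incompatible with this bound. For Theorem 2.2, use its stated $A$ in place of the exponent $k$ and apply (3.8). ∎

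*Proof of Corollary 2.4.* Interpolating (2.2) with $e_j\le2E$ gives $r_j^ne_j\le Cd(\mathcal C_1,\mathcal C_2)^{n/A}$. Summing proves the first estimate.

For the second, add $\Omega$ to the $2N$ cubes and close the family under smallest common dyadic ancestors. The resulting family has at most $4N+1$ cubes. Each dyadic child $R$ of one of them contains at most one maximal member $Q'$ of the family; put $Q'=\emptyset$ if it contains none. The nonempty sets $R\setminus Q'$ partition $\Omega$ up to a null set, and $q_1-q_2$ is polynomial on each. Each is a union of at most $3^nn!$ simplices. Each is also fat with $\kappa=\kappa(n)$, because any dyadic subcube of $R$ not contained in $Q'$ has a child disjoint from $Q'$. Theorem 2.2 applies with $V\le C(n)N$. ∎

## 4. Proof of the technical propositions

### 4.1. Absence of cancellation

*Proof of Proposition 3.1.* Write $b_i$ for $b_i^\infty$. Let $F=Z\cup\operatorname{supp}g$, and let $O$ be the component of $G\setminus F$ containing $\omega$.

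*Step 1: moving the sources.* For fixed $\psi\in L^2(\omega)$, the functional $\varphi\mapsto T(R_1\varphi,R_2\psi)$ is represented by some $w\in L^2_{\rm loc}(G\setminus F)$. It vanishes when $\varphi=(\Delta+b_1)\chi$ with $\chi\in C_c^\infty(G\setminus F)$. Thus $(\Delta+b_1)w=0$ in $G\setminus F$. Since $w=0$ in $\omega$, unique continuation gives $w=0$ in $O$. Repeating this in the second variable, we get
$$T(R_1\varphi,R_2\psi)=0\quad\text{for all }\varphi,\psi\in L^2\text{ compactly supported in }O.\tag{4.1}$$

Suppose that $g\ne0$. As $G\setminus Z$ is connected, it contains a point of $\partial O$. Expanding a ball centered in $O$ near that point, we find a ball in $O$ touching $\operatorname{supp}g$ at some $x_0\in G\setminus Z$. Let $e$ be its inward unit normal at $x_0$, and put $y_\varepsilon=x_0+\varepsilon e$.

Write $g=\sum P_j\theta_j$. Let $\mu\le\ell$ be the least vanishing order at $x_0$ among the nonzero $P_j$ with $x_0\in K_j$. For small $\varepsilon$, the functions
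$$g_\varepsilon(x)=\varepsilon^{-\mu}g(y_\varepsilon+\varepsilon x)$$
vanish for $|x|<1$ and are bounded by $C|x|^\ell$. Along a sequence $\varepsilon\to0$ they have a local weak-* limit $g_0$. By the definition of a profile, $g_0$ agrees on some ball with a translate of the leading homogeneous part of a $P_j$ of order $\mu$. Hence $g_0\ne0$.

*Step 2: singular solutions.* Put
$$[w]_\tau^2=\int_{\mathbb R^n}|w|^2|x|^{2\tau-n}\,dx.$$
For $\tau\in\mathbb Z+\frac12$, the Laplacian on $\mathbb R^n\setminus\{0\}$ has a right inverse $J$ with $[Jf]_\tau\le4[f]_{\tau+2}$. To see this, expand in spherical harmonics of degree $j$ and take the Fourier transform in $\log|x|$. The conjugated operator has the multiplier
$$(i\xi-\tau-j)(i\xi-\tau+j+n-2),$$
whose modulus is at least $1/4$.

Let $h$ be harmonic away from $0$ and homogeneous of degree $-s$, where $s\ge n+\ell+1$ is an integer. Put $\tau=s-\frac12$ and temporarily place the origin at $y_\varepsilon$. For a fixed small $\delta$, a Neumann series solves
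$$w=-J\big(\chi_{B_\delta}b_1(h+w)\big),\qquad[w]_\tau\le C,$$
uniformly in $\varepsilon$. Take $\chi\in C_c^\infty(B_\delta)$ equal to $1$ on $B_{\delta/2}$, and set
$$u_\varepsilon=\chi(h+w)-R_1\big(2\nabla\chi\cdot\nabla(h+w)+(\Delta\chi)(h+w)\big).$$
This function solves $(\Delta+b_1)u_\varepsilon=0$ in $G$ away from the pole. Interior estimates bound the argument of $R_1$ in $L^2$. Hence $u_\varepsilon$ is uniformly bounded in $L^2$ near $Z$, and its extension by zero satisfies $[u_\varepsilon-h]_\tau\le C$.

Returning to the original coordinates, we conclude that
$$\big[\varepsilon^su_\varepsilon(y_\varepsilon+\varepsilon\,\cdot)-h\big]_\tau\le C\varepsilon^{1/2}.$$
Since $2\tau-n\ge\ell$, this implies convergence in $L^2(\{|x|\ge1\},|x|^\ell dx)$. Construct $v_\varepsilon$ in the same way for $b_2$ and a harmonic $h'$ of degree $-s'\le-(n+\ell+1)$.

Cutting these solutions off near the pole produces functions to which (4.1) applies, without changing them near $F$. Therefore $\int gu_\varepsilon v_\varepsilon=O(1)$. Multiplying by $\varepsilon^{s+s'-n-\mu}$ and passing to the limit gives
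$$\int g_0hh'=0.\tag{4.2}$$

*Step 3: completeness.* The span of the products in (4.2) is closed under differentiation. Let $K$ be the radial fundamental solution of $\Delta$. For all large $m$, the span contains
$$|\nabla^mK|^2=c_m|x|^{-2(n-2+m)},\qquad c_m>0.$$
Thus it contains $|x|^{-t}$ for all sufficiently large even $t$.

The derivative $\partial^\alpha|x|^{-t}$ is a nonzero multiple of $x^\alpha|x|^{-t-2|\alpha|}$ plus multiples of $x^\beta|x|^{-t'-2|\beta|}$, with $|\beta|<|\alpha|$ and $t'\ge t$ even. By induction, the span contains $|x|^{-t}P(x/|x|^2)$ for every polynomial $P$.

Fix one such large $t$. Inversion maps the finite measure $|x|^{-t}g_0\,dx$ to a measure on the closed unit ball with all moments zero. Hence $g_0=0$. This contradiction proves $g=0$.

*Step 4: the point forms.* Now $O=G\setminus Z$. By continuity, (4.1) holds for all $\varphi,\psi\in L^2(G)$ vanishing near $Z$. Given germs $u,v$ at $z\in Z$, take a cutoff $\chi$ with small support, equal to $1$ near $z$. Then $\chi u=R_1\varphi$ and $\chi v=R_2\psi$ for such sources. Hence $T_z(u,v)=T(\chi u,\chi v)=0$. ∎

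### 4.2. Addition of orders

*Proof of Proposition 3.2.* For $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$, put
$$E_\zeta(x)=\sum_{w\in W}(\det w)\,e^{\zeta\cdot wx}.$$
This harmonic function vanishes on $\partial G$. The powers $(\zeta\cdot x)^m$, with $\zeta\cdot\zeta=0$, span the homogeneous harmonic polynomials of degree $m$. Since $T$ has finite order, Taylor expansion shows that $T(E_\zeta,E_\eta)\ne0$ for some null vectors $\zeta,\eta$. The entire function
$$H(t)=t^{n+\ell}\,T(E_{t\zeta},E_{t\eta})$$
is therefore nonzero, and it vanishes at $0$ to order at least $o+n+\ell$.

To compute the contribution of $T_z$, group both sums by cosets of $W_z$ and expand about $z$. The result is a sum of $(|W|/|W_z|)^2$ terms $e^{ct}P(t)$ with $\deg P\le o_z+n+\ell$.

Each simplex $S$ contributes $|W|^2$ terms
$$t^{n+\ell}\int_SP(x)e^{t\xi\cdot x}\,dx,\qquad\deg P\le\ell.\tag{4.3}$$
Let $v_0,\dots,v_n$ be its vertices. Write $P$ as a combination of barycentric monomials $\lambda^\alpha$ with $|\alpha|=\ell$. By the Hermite–Genocchi formula, the contribution of $\lambda^\alpha$ is a constant times the divided difference of $z\mapsto e^{tz}$ at the nodes $\xi\cdot v_i$, repeated $\alpha_i+1$ times. Thus (4.3) is annihilated by
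$$\prod_{i=0}^n(\partial_t-\xi\cdot v_i)^{\ell+1}.$$

It follows that $H$ solves a monic homogeneous differential equation with constant coefficients, of order at most
$$\sum_z\frac{|W|^2}{|W_z|^2}(o_z+n+\ell+1)+|W|^2(n+1)(\ell+1)V'.$$
The vanishing order of a nonzero solution is less than the order of the equation. This proves the proposition. ∎

## 5. Optimality

Suppose that the Dirichlet problem for $\Delta+q$ is well posed, and let $m\in L^\infty(\Omega)$. Let $\beta(q,m)$ be the supremum of $|\int_\Omega muv|$ over admissible solutions for $q$ whose traces have norm at most one. The aperture of two graphs is bounded by the norm of the difference of the operators. Applying this to the local Dirichlet-to-Neumann maps and using Green's formula, we obtain
$$d(\mathcal C_1,\mathcal C_2)\le\varepsilon\beta(q,m)+O(\varepsilon^2)\qquad\text{for }q_1=q+\varepsilon m,\quad q_2=q.\tag{5.1}$$

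### 5.1. Small cubes

*Proof of Theorem 2.5(a).* Fix $x_0\in\Omega$. For small $r$ put
$$D_j=x_0+r\big((j-1,j)\times(0,1)^{n-1}\big),\qquad m=\sum_{j=1}^N(-1)^j\binom{N-1}{j-1}\chi_{D_j}.$$
For harmonic $u,v$, the quantity $\int muv$ is, up to sign, the integral over $D_1$ of a difference of $uv$ of order $N-1$ and step $r$. Interior estimates give $\beta(0,m)\le Cr^{n+N-1}$. Compare (2.2) with (5.1), letting first $\varepsilon\to0$ and then $r\to0$. This forces $A\ge n+N-1$. Here one can take $V=n!\,N$. ∎

### 5.2. Thin layers

*Proof of Theorem 2.5(b).* Fix a large integer $K$. Constants below may depend on $K$.

Choose a real $M=\sum_{j=1}^3c_j\chi_{(j-1,j)}\ne0$ with $\int Mt^2\,dt=\int Mt^4\,dt=0$. Choose a real $\phi$, supported in $[0,3]$, with $|\phi|\le1$ and
$$c_*=\int_0^3M(t)\,t\int_0^t(t-s)s\,\phi(s)\,ds\,dt\ne0.$$
This is possible because $s\mapsto\int_s^3M(t)t(t-s)\,dt$ has second derivative $sM(s)$.

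Let $1/h$ be a large integer, and put $\delta=h^4$ and $r=h^5$. We take $m(x)=M(x_n/r)$ and $q(x)=Q(x/h)$. In the variables $(X,t)\in\mathbb R^{n-1}\times(0,\infty)$,
$$Q=\alpha(X)\phi(t/\delta)+P(X,t),\qquad\alpha=\frac1{2|I|}\sum_{\gamma\in I}e^{i\gamma\cdot X},\qquad P=\sum_{\gamma\in I}P_\gamma(t)e^{i\gamma\cdot X}.$$
Here $I\subset\mathbb Z^{n-1}\setminus\{0\}$ is finite, the $P_\gamma$ are real and supported in $[1,2]$, and $|P|\le1/2$. Both $I$ and $\gamma\mapsto P_\gamma$ are invariant under changes of sign of the coordinates. Thus $Q$ is real and even in each coordinate of $X$, and $|q|\le1$. The Dirichlet problem is well posed because $\pi^2>1$. We shall choose $P$ to cancel the low frequency response of the layers.

*Step 1: a finite dimensional space of backgrounds.* For $\xi\in\mathbb C^{n-1}$ with $|\xi|\le1/4$, put
$$\sigma_\gamma=\big((\xi+\gamma)\cdot(\xi+\gamma)\big)^{1/2},\qquad S(t)=\frac{\sinh(\sigma_0t)}{\sigma_0}.$$
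For $\gamma\ne0$ the principal root is holomorphic and $\operatorname{Re}\sigma_\gamma\ge|\gamma|/2$. The function $S$ is entire in $\xi$. Define
$$\mathcal LP(\xi)=\sum_{\gamma\in I}\int P_\gamma(s)S(s)e^{-\sigma_\gamma s}\,ds.$$

Let $\mathcal J$ be the space of real polynomials in $\xi$ of degree less than $K$ which are even in each variable. We claim that, as $I$ and $P$ vary, the Taylor polynomials of $\mathcal LP$ at $0$ span $\mathcal J$.

Suppose that a real linear functional $\Lambda$ annihilates them. Extend it by zero on monomials outside $\mathcal J$. By symmetry, $\Lambda[S(s)e^{-\sigma_\gamma s}]=0$ for all $\gamma\ne0$ and $1<s<2$. Multiply by $e^{|\gamma|s}$ and let $\gamma\to\infty$ with $\gamma/|\gamma|\to\theta$. We obtain $\Lambda[S(s)e^{-s\theta\cdot\xi}]=0$ for every unit vector $\theta$. Comparing powers of $s$ gives
$$\Lambda\Big[\sum_{0\le2i\le j}\frac{(\xi\cdot\xi)^i(\theta\cdot\xi)^{j-2i}}{(2i+1)!\,(j-2i)!}\Big]=0\qquad(j\ge0).$$
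Represent $\Lambda$ on homogeneous polynomials of degree $j$ by a real measure $\mu$ on the unit sphere, and integrate this identity against $d\mu(\theta)$. Every term is nonnegative, since
$$\iint(\theta\cdot\xi)^p\,d\mu(\theta)\,d\mu(\xi)=\Big|\int\xi^{\otimes p}\,d\mu\Big|^2.$$
The term $p=j$ therefore vanishes. Hence $\Lambda=0$, proving the claim.

Fix $I$ and a finite dimensional space of functions $P$, both independent of $h$, on which the Taylor polynomial of $\mathcal LP$ defines an isomorphism $J_0$ onto $\mathcal J$.

*Step 2: quasiperiodic solutions.* We seek $U=\sum_\gamma U_\gamma(t)e^{i\gamma\cdot X}$ such that $u=e^{i\xi\cdot X}U$ solves $(\Delta+h^2Q)u=0$ and vanishes at $t=0$. It suffices to solve
$$U_0(t)=S(t)-h^2\int_0^tS(t-s)(QU)_0(s)\,ds,$$
$$U_\gamma(t)=h^2\int_0^2\frac{e^{-\sigma_\gamma|t-s|}-e^{-\sigma_\gamma(t+s)}}{2\sigma_\gamma}\,(QU)_\gamma(s)\,ds\qquad(\gamma\ne0).$$
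For $t\le2$ the kernels are bounded by $Ct$. For small $h$, this system is a contraction in the norm
$$\sum_\gamma(1+|\gamma|)^4\sup_{0<t\le2}\frac{|U_\gamma(t)|}t.$$
Its solution satisfies $U=S+O(h^2)$, is holomorphic in $\xi$, and depends continuously on $P$. The formulas extend it to all $t>0$. Moreover, $U_0'(0)=1$ and
$$U_\gamma'(0)=h^2\int P_\gamma(s)S(s)e^{-\sigma_\gamma s}\,ds+O(h^4)\qquad(\gamma\in I).\tag{5.2}$$

*Step 3: cancellation.* Put $\psi=\partial_tu(\cdot,0)$. The equation gives $u=t\psi+O(t^3)$, also after two derivatives in $X$. Inserting this into the equation again, we get for $t\le3\delta$
$$u=t\psi-\frac{t^3}6\Delta_X\psi-h^2\alpha\psi\int_0^t(t-s)s\,\phi(s/\delta)\,ds+O(\delta^5).$$
Let $\tilde u,\tilde\psi$ correspond to $-\xi$. The moment conditions on $M$ give
$$\int M(t/\delta)\,u\tilde u\,dt=-2c_*h^2\delta^5\alpha\psi\tilde\psi+O(\delta^7).$$
Let $\mathcal B(\xi)$ be the mean of the left side over a period in $X$. Since $\alpha$ has mean zero, (5.2) yields
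$$\mathcal B(\xi)=-\frac{2c_*}{|I|}h^4\delta^5\big(\mathcal LP(\xi)+O(h^2)\big),$$
uniformly in $\xi$ and $P$.

The function $\mathcal B$ is holomorphic, even in each variable, and real for real $\xi$. Hence the Taylor polynomial of the expression in parentheses is an element $J_h(P)=J_0P+O(h^2)$ of $\mathcal J$, continuous in $P$. For small $h$, the map $P\mapsto P-J_0^{-1}J_h(P)$ sends the ball $\|P\|_\infty\le1/2$ into itself. Brouwer's theorem gives $P$ with $J_h(P)=0$. For this choice, the Schwarz lemma gives
$$|\mathcal B(\xi)|\le C|\xi|^K.\tag{5.3}$$

*Step 4: boundary data.* Extend admissible solutions oddly across the lateral faces to $(\mathbb R/2\pi\mathbb Z)^{n-1}\times(0,1)$. The Dirichlet problem there is uniformly well posed. Expand the data at $x_n=1$ in the functions $e^{ik\cdot x'}$.

The harmonic extension of the part with $|k|>h^{-1/2}$ is smaller than every power of $h$ on $\{x_n\le2h\}$. This set contains the supports of $q$ and $m$. By the energy estimate, the corresponding solution is equally negligible in $L^2$ there.

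For $|k|\le h^{-1/2}$, put $w_k(x)=e^{ik\cdot x'}U(x/h)$ with $\xi=hk$. Its trace at $x_n=1$ is $b_ke^{ik\cdot x'}+O(e^{-c/h})$ in $H^{1/2}$, where $b_k=U_0(1/h)$. Since $S$ is increasing for real $\xi$, the equation for $U_0$ gives $|b_k|\ge S(1/h)/2\ge1$. Thus the solution with datum $e^{ik\cdot x'}$ is $w_k/b_k+O(e^{-c/h})$ in $L^2$.

For two such frequencies, periodicity gives $\int mw_kw_{k'}=0$ unless $k'=-k$. In that case the integral equals $(2\pi)^{n-1}h\mathcal B(hk)$. Summing the Fourier series and using (5.3), we conclude that
$$\beta(q,m)\le Ch^{K/2}=Cr^{K/10}.$$
The norm $\|m\|_\infty$ is a fixed positive number. Choose $K>10A$, then $h$ small, and finally $\varepsilon$ small in (5.1). This proves (b). ∎
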